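\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{thm}{Theorem}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{Potentials with a first order and a third order integral:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravel and Winternitz determined the potentials in the Euclidean plane that
have both a first order and a third order integral of motion. We give a short
and complete proof of their classification, with a basis of the integrals of
order at most three for each potential. The same three scalar equations serve
for classical and quantum mechanics, and for rotations and translations.
\end{abstract}

\section{Introduction}

An integral of motion of the Hamiltonian
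\[
H=\tfrac12(p_1^2+p_2^2)+V(x,y)
\]
is, in classical mechanics, a polynomial in the momenta with coefficients
depending on $x,y$, whose Poisson bracket with $H$ vanishes. In quantum
mechanics it is a differential operator commuting with $H$. A first order
integral $Y$ makes the system integrable. Every polynomial in $H$ and $Y$ is
then an integral too, and we call such integrals \emph{trivial}.
Superintegrability requires a nontrivial one.

Up to second order, the classical and quantum problems have the same
solutions (see the review \cite{MPW}). At third order they part company
\cite{Ht1,Ht2}. Gravel and Winternitz \cite{GW} found all potentials with a
first order and a nontrivial third order integral. Classically these are
$a/r$, $ar^2$, $ax$ and $a/x^2$. Quantum mechanics adds the potentials $V(x)$
that satisfy
\begin{equation}\label{ell}
\hbar^2V'^2=4V^3+\alpha V^2+\beta V+\gamma .
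\end{equation}
Their derivation sets up the classical and quantum determining equations
separately, with ten constants in the leading term, and passes to
compatibility conditions. For radial potentials, and in part for $V(x)$, only
the outcome of the elimination is reported. The result is reviewed in
\cite{MW}. It was followed by the larger classifications of potentials
separable in Cartesian \cite{Gr} and polar \cite{TW} coordinates.

Our aim is a proof in which every computation is displayed and takes a few
lines. We use coordinates adapted to $Y$, in which a single function, the
coefficient $g$ of the momentum normal to the symmetry orbits, controls the
problem. For rotations this leaves three elementary ordinary differential
equations. For translations the linear condition on the potential becomes
$(nU)_{xxx}=0$, where $U'=V$ and $n$ is a polynomial of degree at most two in
$x$. The degrees $0$, $1$, $2$ give $ax$, $a/x^2$, $\hbar^2/x^2$.

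Several ingredients are borrowed. Hietarinta \cite{Ht1} used the Moyal
bracket to compare classical and quantum integrals. Letting the first order
integral act on the cubic ones and taking eigenvectors is the method of
Matveev and Shevchishin \cite{MS} for geodesic flows. The third order operator
commuting with an elliptic potential is classical \cite{BC,Ht2}, and a
primitive of $V$ already appears in the integrals of \cite{GW}.
Proposition~\ref{killing} is well known \cite{Th,PW}, and we include its
proof. The only result used without proof is Moyal's commutator formula.

\section{Conditions for the existence of a third order integral}

We represent an operator by its Weyl symbol. Thus $c(x,y)(\xi\cdot\bp)^j$, for
a constant vector $\xi$, stands for the $j$-fold anticommutator of $c$ with
$-\frac{i\hbar}{2}\,\xi\cdot\nabla$. This rule is a linear bijection between
polynomials in $\bp=(p_1,p_2)$ with smooth coefficients and differential
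operators. It preserves orders and leading terms, and commutes with Euclidean
motions. Moyal's formula (\cite{Mo}, \cite[\S4.3]{Zw}) says that if $X$ has
order at most three, then $\frac{i}{\hbar}[H,X]$ has the symbol
\begin{equation}\label{D}
\D X=TX-\sum_i V_i\frac{\partial X}{\partial p_i}
+\frac{\hbar^2}{24}\sum_{i,j,k}V_{ijk}
\frac{\partial^3X}{\partial p_i\partial p_j\partial p_k},
\qquad T=p_1\partial_x+p_2\partial_y .
\end{equation}
Here the indices on $V$ denote Cartesian derivatives. For $\hbar=0$, $\D X$ is
the classical time derivative of $X$. So in both theories the integrals are
the solutions of $\D X=0$, and we treat them together by fixing
$\hbar\geq0$. We write $X\circ Z$ for the ordinary product if $\hbar=0$, and
for the symmetrized operator product if $\hbar>0$. It takes integrals to
integrals and multiplies leading terms.

The operator $\D$ is real and reverses parity in $\bp$. Hence the real,
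imaginary, even and odd parts of an integral are integrals. The leading term
$F$ of an integral satisfies $TF=0$. Put $L=xp_2-yp_1$.

\begin{prop}\label{killing}
If $F$ is homogeneous of degree $d$ in $\bp$ and $TF=0$ on a connected domain,
then $F$ is a form of degree $d$ in $p_1,p_2,L$ with constant coefficients.
\end{prop}

\begin{proof}
For $F=\sum_j f_jp_1^{d-j}p_2^j$ the equation reads
\begin{equation}\label{chain}
\partial_xf_0=0,\qquad \partial_xf_j=-\partial_yf_{j-1}\quad(1\le j\le d),
\qquad \partial_yf_d=0 .
\end{equation}
Hence $\partial_y^{d+1}f_0=\pm\partial_x^d\partial_yf_d=0$, and $f_0$ is a
polynomial in $y$ of degree at most $d$. The difference
$F-p_1^df_0(-L/p_1)$ is annihilated by $T$ and vanishes at $p_2=0$. Divide it
by $p_2$ and use induction on $d$.
\end{proof}

If $V$ is constant, then $\D=T$ and the proposition gives all the integrals.
From now on $V$ is real, smooth and not constant.

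\section{Systems with one first order and one third order integral}

\subsection{The first order integral and the classification}

By Proposition~\ref{killing}, a first order integral may be taken to be
$c_1p_1+c_2p_2+c_3L$ with real $c_i$, and the corresponding Killing field
annihilates $V$. After a Euclidean motion and a rescaling of the integral,
either $Y=L$ and $V=V(r)$, or $Y=p_2$ and $V=V(x)$. We let each of the
coordinates $(r,\theta)$, respectively $(x,y)$, range over an open interval,
possibly infinite. This covers annuli and strips as well as the local problem.

Any first order integral $c_1p_1+c_2p_2+c_3L$ now satisfies
$(c_1\cos\theta+c_2\sin\theta)V'=0$, respectively $(c_1-c_3y)V'=0$. So
\emph{the integrals of order at most one are the combinations of $1$ and $Y$}.

Write $z=x+iy$ and $P=p_1+ip_2$. For $V=V(x)$ let $U$ be a primitive of $V$.
Subscripts $x,y$ denote derivatives at fixed $\bp$.

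\begin{thm}
The integrals of order at most three are spanned by the trivial ones and by
those in every row below that $V$ matches, up to a Euclidean motion and an
additive constant. Here $a\neq0$, and rows 5 and 6 require $\hbar>0$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cclll}
 &Y&\text{potential}&\text{integrals}&\text{where}\\ \hline
1&L&V=a/r&Q,\ \bar Q,\ L\circ Q,\ L\circ\bar Q&Q=LP+iaz/r\\
2&L&V=ar^2&Q,\ \bar Q,\ L\circ Q,\ L\circ\bar Q&Q=P^2+2az^2\\
3&p_2&V=ax&Q,\ Q_y,\ p_2Q,\ p_2Q_y&Q=Lp_2-ay^2/2\\
4&p_2&V=a/x^2&Q,\ Q_y,\ p_2Q,\ p_2Q_y&Q=L^2+2ay^2/x^2\\
5&p_2&\hbar^2V'''=12VV'&K,\ M&K=p_1^3+3Vp_1,\\
 & & & &M=p_2(xp_1^2+2xV+U)-yK\\
6&p_2&V=\hbar^2/x^2&N,\ N_y&N=L^3+3\hbar^2y^2L/x^2
\end{array}
\]
These integrals are linearly independent modulo the trivial ones. In
particular, a nontrivial third order integral exists if and only if $V$ occurs
in the table.
\end{thm}

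The potential $\hbar^2/x^2$ matches rows 4, 5 and 6. Row 5 is equation
\eqref{ell}, as we explain at the end of Section~\ref{strans}.

The trivial integrals of orders two and three have the leading terms
$Y^2,|\bp|^2$ and $Y^3,Y|\bp|^2$. Together with these, the listed leading
terms of each order are visibly independent. In Sections~\ref{srot} and
\ref{strans} we check that the listed functions are integrals, and we prove:
\begin{quote}
$(*)$\quad The leading term of an odd third order integral is a combination of
the leading terms of the trivial and the listed third order integrals.
\end{quote}
The theorem follows from this. By $(*)$, applied to the odd part, any integral
of order three can be reduced by subtraction to an integral $Z$ of order at
most two. Now apply $(*)$ to $Y\circ Z$. Its cubic term is divisible by $Y$.
So it does not involve $K,M,N,N_y$, whose leading terms at $p_2=0$ are $p_1^3$
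times $1,-y,-y^3,-3y^2$. Each remaining leading term is $Y$ times the leading
term of a trivial or listed second order integral. Subtracting these from $Z$
leaves an integral of order at most one, which is trivial.

\subsection{Three equations}

Let $(s,t,\rho,\kappa)$ stand for $(r,\theta,r,1/r)$ or for $(x,y,1,0)$. Let
$p$ be the momentum conjugate to $s$; the one conjugate to $t$ is $Y$. Then
\[
T=p\,\partial_s+\rho^{-2}Y\partial_t+\kappa\rho^{-2}Y^2\partial_p ,
\]
and the second term of \eqref{D} is $-V'\partial_pX$. An odd integral of order
at most three has the form
\[
X=fp^3+kp^2Y+n\rho^{-2}pY^2+eY^3+gp+lY,
\]
with coefficients depending on $s,t$. The coefficients of $p^2$, $pY$ and
$Y^2$ in $\D X=0$ give
\[
g_s=3fV',\qquad l_s+\rho^{-2}g_t=2kV',\qquad l_t+\kappa g=nV' .
\]
To find the term free of momenta, take Cartesian axes along the $s$ and $t$
directions at the given point. There $p_1=p$, $p_2=Y/\rho$, $V_{111}=V'''$,
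$V_{122}=(\kappa V')'$ and $V_{112}=V_{222}=0$. Eliminating $l$, we obtain
\begin{align}
g_s&=3fV',\label{A}\\
4gV'&=\hbar^2\bigl(fV'''+n(\kappa V')'\bigr),\label{B}\\
(nV'-\kappa g)_s+\rho^{-2}g_{tt}&=2k_tV'.\label{C}
\end{align}

\subsection{Potentials invariant under rotations}\label{srot}

On symbols of order at most two, $\D$ is the classical time derivative. The
relations $\D L=0$, $\D z=P$, $\D P=-V'z/r$ and $\D(z/r)=izL/r^3$ therefore
give $\D Q=0$ in rows 1 and 2.

We turn to $(*)$. The generator of rotations $\partial_\theta$ maps integrals
to integrals. It acts diagonally on cubic forms in $P,\bar P,L$, because
$P=e^{i\theta}(p+iL/r)$. So it suffices to consider an odd integral $X$ whose
leading term $F$ has a definite weight $m$, that is, $\partial_\theta F=imF$.
By conjugation we may take $m\ge0$. Weight $0$ gives the trivial leading terms
$L^3$ and $L|\bp|^2$.

For $m>0$, the odd integral $\partial_\theta X-imX$ has order at most one, so
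it is a multiple of $L$. After adding a multiple of $L$ to $X$, all
coefficients of $X$ are thus $e^{im\theta}$ times functions of $r$. Omitting
this factor, and scaling $X$, we have three possibilities:
\[
\begin{array}{ccccc}
m&F&f&k&n\\ \hline
3&P^3&1&3i/r&-3\\
2&-iLP^2&0&-i&2r\\
1&(b|\bp|^2+cL^2)P&b&ib/r&b+cr^2
\end{array}
\]
With $v=V'/r$, equations \eqref{A}--\eqref{C} become $g'=3fV'$ and
\begin{align}
4rgv&=\hbar^2\bigl(f(rv''+2v')+nv'\bigr),\label{Br}\\
(m^2-1)\,g/r^2&=(nV')'-(3f/r+2imk)V'.\label{Cr}
\end{align}

\emph{Weight 3.} Here $g'=3V'$, so \eqref{Cr} is the Euler equation
$r^2g''-5rg'+8g=0$. Hence $g=c_1r^2+c_2r^4$. Then $v$ is a combination of $1$
and $r^2$, and the right side $\hbar^2(rv''-v')$ of \eqref{Br} vanishes. Thus
$gg'=0$ and $V$ is constant, which is excluded.

\emph{Weight 2.} Here $g$ is constant, and \eqref{Cr} reads $2r^4v'=3g$.
Equation \eqref{Br} becomes $g(4r^4v-3\hbar^2)=0$. If $g\ne0$, then
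$v=3\hbar^2/(4r^4)$ and $3g=-6\hbar^2/r$, which is absurd. So $g=0$ and $v$ is
constant. This is row 2, with $F$ proportional to the leading term of
$L\circ Q$.

\emph{Weight 1.} Equation \eqref{Cr} reads $nv'+3crv=0$. Hence $n^3v^2$ is a
constant, and it is not zero because $V$ is not constant. Suppose that
$b\neq0$. Since $v'/v$ is a rational function, \eqref{Br} shows that $g$ is
rational, and so is $v=g'/(3br)$. Then $(b+cr^2)^3$ is the square of a
rational function, which forces $c=0$. Now $v$ is constant and \eqref{Br}
gives $g=0$, contradicting $g'=3bV'$. Therefore $b=0$, and $v$ is a multiple
of $r^{-3}$. This is row 1, with $F$ proportional to the leading term of
$L\circ Q$.

\subsection{Potentials invariant under translations}\label{strans}

Now
$\D=T-V'\partial_{p_1}+\frac{\hbar^2}{24}V'''\partial_{p_1}^3$.
It commutes with $\partial_y$ and with multiplication by $p_2$. The relations
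$\D L=yV'$ and $\D(y^2/x^2)=2yL/x^3$ give $\D Q=0$ in rows 3 and 4. For row 5
we have
\[
\D K=\tfrac14(\hbar^2V'''-12VV')=0,\qquad
\D(xp_1^2+2xV+U)=K,\qquad \D(yK)=p_2K,
\]
so $\D M=0$. For row 6,
\[
\D(L^3)=-6\hbar^2yL^2/x^3+6\hbar^4y^3/x^5=-\D(3\hbar^2y^2L/x^2).
\]

To prove $(*)$, let $X$ be a real odd integral. By \eqref{chain}, with
$(f_0,f_1,f_2,f_3)=(f,k,n,e)$, the function $f=f(y)$ is a polynomial of degree
at most three, and
\begin{equation}\label{n}
n_x=-k_y,\qquad n_{xx}=f''(y),\qquad n_{yy}=0 .
\end{equation}
Equation \eqref{A} gives $g=3fV+h(y)$, and \eqref{B} becomes
\[
4hV'=f\,(\hbar^2V'''-12VV').
\]
If $f(y_0)\ne0$ for some $y_0$, add a constant to $V$ so that $h(y_0)=0$. Then
\begin{equation}\label{kdv}
\hbar^2V'''=12VV',
\end{equation}
which for nonconstant $V$ requires $\hbar>0$. Whether $f$ vanishes identically
or not, we get $hV'=0$, and hence $g=3fV$. By \eqref{n}, equation \eqref{C} is
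now $nV''+3n_xV'+3n_{xx}V=0$, that is,
\begin{equation}\label{key}
(nU)_{xxx}=0 .
\end{equation}

If $n\not\equiv0$, fix any $y$ at which $n$ is a nonzero polynomial in $x$.
Then $U=q/n$ for a polynomial $q(x)$ of degree at most two. Up to a
translation and an additive constant, there are three cases.
\begin{itemize}
\item If $\deg n=0$, then $V=ax$.
\item If $\deg n=1$, then $V=a/x^2$.
\item If $\deg n=2$, then $f''\not\equiv0$, so \eqref{kdv} holds. Also $V=U'$
is a rational function that vanishes at infinity. When we integrate
\eqref{kdv} twice, both constants of integration must therefore vanish. This
leaves $\hbar^2V'^2=4V^3$, and so $V=\hbar^2/x^2$.
\end{itemize}

It remains to subtract the listed integrals from $X$. If $f\not\equiv0$, then
row 5 applies. If moreover $f''\not\equiv0$, then row 6 applies, by the third
case. The integrals $K,M,N,N_y$ have $f=1,-y,-y^3,-3y^2$, so we can reach
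$f\equiv0$.

Then $n$ has degree at most one in $x$. If $n\not\equiv0$, we have $V=ax$ or
$V=a/x^2$. Equation \eqref{key} forces $n=\nu(y)$, respectively $n=x\nu(y)$,
and $\nu''=0$ by \eqref{n}. The integrals $p_2Q$ and $p_2Q_y$ have $f=0$ and
$n=-y,-1$, respectively $n=-2xy,-2x$. So we can reach $f\equiv n\equiv0$.

Finally, \eqref{chain} shows that $k$ and $e$ are then constant. The leading
term $kp_1^2p_2+ep_2^3$ is that of a trivial integral. This proves $(*)$ and
the theorem.\qed

\medskip
Two integrations of \eqref{kdv} give \eqref{ell}, with the additive constant
in $V$ chosen so that $\alpha=0$. Conversely, a smooth nonconstant solution of
\eqref{ell} with $\alpha=0$ satisfies \eqref{kdv} wherever $V'\neq0$, and such
points are dense. Indeed, at an interior endpoint of a maximal interval of
constancy, $V$ would equal a multiple root of the cubic, and uniqueness for
\eqref{ell} would keep it constant beyond that point. Thus row 5 consists of
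the real functions $\hbar^2\wp(x-x_0)$ with $x_0\in\mathbb{C}$, degenerate
cases included, where $\wp$ is the Weierstrass function.

\section{Conclusion}

We have recovered the classification of \cite{GW}, with all integrals of order
at most three. In rows 1 to 4 the third order integrals are products of $Y$
with second order ones, and $\hbar$ does not enter the potentials. The
remaining integrals occur exactly when the coefficient $f$ of $p^3$ is
nonzero. This is possible only in quantum mechanics and only for translations.
It forces the stationary Korteweg--de Vries equation \eqref{kdv}, whose
solutions are $\hbar^2$ times the solutions of $u'''=12uu'$. With $u$ fixed,
they tend to free motion as $\hbar\to0$.

Two details differ from the arXiv text of \cite{GW}. The potential
$\hbar^2/x^2$ has eight independent cubic leading terms rather than nine,
because the integral called $X_3$ there has the leading term of
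$2Hp_2-p_2^3$. Also, the soliton potential carries a minus sign:
$V=-\hbar^2\omega^2/\cosh^2\omega x$, up to an additive constant.

\end{document}
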